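\documentclass[11pt,twoside]{article}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crit}[thm]{Criterion}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\wtil}{\widetilde}

\begin{document}

\title{\bf Artin type representations, amalgamated products, and Garside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group $H$ with a distinguished element $h$ determines an action of the braid group $B_n$ on the free product $G$ of $n$ copies of $H$. Crisp and Paris proved that $G\rtimes B_n$ is a Garside group when $H$ is a Garside group and $h$ is a Garside element. We give a short proof of their theorem, with the same Garside monoid and the same Garside element. We show that $G\rtimes B_n$ is an amalgamated product of two lattice ordered groups, one of which is the Artin group of type $B_n$, and we deduce the lattice property from the normal form theorem for amalgams. Word reversing and coherence conditions are not needed.
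\end{abstract}

\section{Introduction}

In what follows, $B_n$ is the braid group on $n$ strands, $\sigma_1,\dots,\sigma_{n-1}$ are its standard generators, and $B_n^+$ is the monoid they generate.

Fix a group $H$ and an element $h\neq 1$ of $H$. Form the free product $G=H_1\ast\dots\ast H_n$, where each $H_i$ comes with an isomorphism $\phi_i:H\to H_i$, and put $h_i=\phi_i(h)$.

\begin{defn}[Crisp and Paris \cite{CP1}]
The \emph{Artin type representation} of the pair $(H,h)$ is the homomorphism $\rho:B_n\to\Aut(G)$ which sends $\sigma_k$ to the automorphism $\tau_k$ given, for $x\in H$, by
\[
\tau_k:\ \left\{
\begin{array}{ccll}
\phi_k(x)&\mapsto& h_k^{-1}\,\phi_{k+1}(x)\,h_k\\
\phi_{k+1}(x)&\mapsto& h_k\,\phi_k(x)\,h_k^{-1}\\
\phi_j(x)&\mapsto&\phi_j(x)&\text{for } j\neq k,k+1.
\end{array}\right.
\]
We write $\wtil G=G\rtimes_\rho B_n$, so that $\sigma_kg\sigma_k^{-1}=\tau_k(g)$ for $g\in G$.
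\end{defn}

The pair $(\Z,1)$ gives Artin's action on the free group \cite{Art}, and the other pairs $(\Z,h)$ give actions introduced by Wada \cite{Wad}. In Artin's case $\wtil G$ is the Artin group of type $B_n$ (see \cite{CP2}), whose Garside structure goes back to Brieskorn and Saito \cite{BS} and to Deligne \cite{Del}. Crisp and Paris showed that $\wtil G$ is a Garside group whenever $H$ is a Garside group and $h$ is a Garside element of $H$ (\cite{CP1}, Theorem 6.1 of the arXiv version). Our aim is to give a simpler proof of this result, which is stated in full as Theorem \ref{main}.

The only earlier proof that we know is the original one. It writes down a presentation of $\wtil G$, turns it into a left and a right complemented monoid presentation, and checks the coherence of each on all triples of generators. Cancellativity and the lattice property then follow from the theory of word reversing and the criteria of \cite{DP}, \cite{Deh}.

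We work inside the group $\wtil G$ instead. Cancellativity is then automatic, the right order is obtained from the left order by inversion, and it is enough to find least upper bounds for pairs of generators. This reduction is made in Section \ref{garside}. It rests on an induction due to Bj\"orner, Edelman and Ziegler (\cite{BEZ}, Lemma 2.1), in the spirit of Garside's argument \cite{Gar}.

In Section \ref{amalgams} we show that, when two ordered groups are amalgamated along a subgroup closed under least upper bounds, the least upper bounds of each factor remain least upper bounds in the amalgam. The closest earlier results concern amalgams of preGarside monoids along parabolic submonoids (Godelle and Paris \cite{GP}), cyclic amalgams of Garside monoids (Picantin \cite{Pic}), and graphs of totally ordered groups (Chen and Li \cite{CL}). Like these authors, we use reduced expressions with positive factors. Their results do not apply here: our edge monoid is neither parabolic nor cyclic, and our orders are not total.

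Section \ref{semidirect} contains the main observation, which is that
\[
\wtil G=A\ast_C K .
\]
Here $A$ is the Artin group of type $B_n$, $C$ is the centralizer of $h_1$ in $A$, and $K=H_1C$ is, as an ordered set, a direct product of two lattices. Every pair of generators lies in $A$ or in $K$, except for the pairs $\{a,\sigma_1\}$ with $a\in H_1$. These are handled by the fact that $C$ separates the two sides of the amalgam.

Apart from the basic properties of Garside monoids, we quote two results: the normal form theorem for amalgams, and the classical Garside structure of $A$. The latter also appears in \cite{CP1}, where it serves to identify the Garside element. Here it supplies least upper bounds as well.

\section{Garside groups}\label{garside}

We recall the definitions in the form used in \cite{CP1}, and then prove a criterion for a submonoid of a group to be a Garside monoid.

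\begin{defn}
A \emph{norm} on a monoid $M$ is a map $\nu:M\to\N$ which vanishes only at $1$ and satisfies $\nu(ab)\geq\nu(a)+\nu(b)$. We call $M$ a \emph{Garside monoid} if it is finitely generated and cancellative, has a norm, is a lattice under both left and right divisibility, and has a \emph{Garside element}. This is an element whose set of left divisors equals its set of right divisors and generates $M$. The enveloping group $G(M)$ is then called the \emph{group of fractions} of $M$, and is a \emph{Garside group}.
\end{defn}

A \emph{cone} in a group $\Gamma$ is a submonoid $P$ such that $P\cap P^{-1}=\{1\}$. Any submonoid with a norm is a cone. A cone defines a left invariant partial order on $\Gamma$, in which $x\leq y$ means $x^{-1}y\in P$. The least upper bound of $x$ and $y$, if there is one, is their \emph{join} $x\vee y$. We say that $\Gamma$ \emph{has joins} if every pair of elements has a join.

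Let $M$ be a Garside monoid with Garside element $h$. It is standard that $M$ embeds in $G(M)$ as a cone, that $G(M)$ has joins, that $hMh^{-1}=M$, and that every $g\in G(M)$ satisfies $h^kg\in M$ for large $k$ (see \cite{DP}, \cite{Deh}).

\begin{crit}\label{criterion}
Let $\Gamma$ be a group generated by a finite set $S\subset\Gamma\setminus\{1\}$, let $P$ be the submonoid generated by $S$, and let $\Delta\in P$. Suppose that
\begin{description}
\item{(C1)} $P$ has a norm $\nu$;
\item{(C2)} $\Delta P\Delta^{-1}=P$, and $s\leq\Delta$ for all $s\in S$;
\item{(C3)} any two elements of $S$ have a join in $\Gamma$.
\end{description}
Then $P$ is a Garside monoid with Garside element $\Delta$ and group of fractions $\Gamma$.
\end{crit}

\begin{proof}
By (C2), we have $s^{-1}\in P\Delta^{-1}$ for $s\in S$, and powers of $\Delta$ can be moved across $P$. So every $g\in\Gamma$ has the form $\Delta^{-k}p$ with $p\in P$, and $\Delta^{-k}\leq g\leq\Delta^k$ for large $k$. The elements of $G(P)$ have the same form for the same reason, so $G(P)\to\Gamma$ is an isomorphism.

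We prove that $x\vee y$ exists whenever $w\leq x\leq z$ and $w\leq y\leq z$, by induction on $\nu(w^{-1}z)$. This is clear if $w=x$ or $w=y$. Otherwise, choose $s,s'\in S$ with $ws\leq x$ and $ws'\leq y$. The element $j=w(s\vee s')$ lies below every upper bound of $x$ and $y$, and in particular below $z$. By induction, $x\vee j$ exists, since $x$ and $j$ lie between $ws$ and $z$. Next, $(x\vee j)\vee y$ exists, since $x\vee j$ and $y$ lie between $ws'$ and $z$. This element is the join of $x$ and $y$. Thus $\Gamma$ has joins.

To find the meet of $x$ and $y$, translate them into $P$, and take a common lower bound $m\in P$ of maximal norm. If $z$ is any common lower bound, then so is $m\vee z$. Hence $m\vee z=m$, that is, $z\leq m$. So $(\Gamma,\leq)$ is a lattice. The right order, defined by $yx^{-1}\in P$, is the relation $y^{-1}\leq x^{-1}$, so it is a lattice order too. Both orders restrict to the divisibility orders on $P$, and $P$ is a sublattice for both.

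Finally, $P$ is cancellative because it lies in a group. The left divisors of $\Delta$ generate $P$ by (C2). They are also its right divisors, because $\Delta x^{-1}=\Delta(x^{-1}\Delta)\Delta^{-1}$.
\end{proof}

\section{Amalgamated products}\label{amalgams}

Let $\Gamma=A\ast_CK$ be an amalgamated product of groups. A product $u_1\cdots u_k$ with $k\geq1$ is \emph{reduced} if its factors lie alternately in $A\setminus C$ and in $K\setminus C$. We use the normal form theorem as follows (\cite{Ser}, Chapter I, \S1.2). We have $A\cap K=C$. The elements given by reduced products are exactly those of $\Gamma\setminus C$. If $g=u_1\cdots u_k$ is reduced, then the length $|g|=k$ and the coset $u_1C$ depend only on $g$.

\begin{defn}
An element $g\notin C$ \emph{starts in} $A$, or in $K$, according to which of these groups contains $u_1$. An element of $C$ has length $0$ and starts in both.
\end{defn}

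\begin{prop}\label{joins}
Let $A^+\subset A$ and $K^+\subset K$ be cones such that $A^+\cap C=K^+\cap C$. Suppose that they generate a cone $P$ in $\Gamma$, and order $\Gamma$ by $P$. Let $\{V,W\}=\{A,K\}$.
\begin{description}
\item{(1)} The order of $\Gamma$ restricts to the given order on $V$.
\item{(2)} If $x\in V$, $x\leq g$, and $g$ starts in $W$, then $x\leq c\leq g$ for some $c\in C$.
\item{(3)} Suppose that $A$ and $K$ have joins, and that $C$ is closed under joins in both. Then the join $x\vee_Vy$ in $V$ of any $x,y\in V$ is also their join in $\Gamma$.
\end{description}
\end{prop}

\begin{proof}
(1) Write $p\in P$ as a product of $k\geq1$ elements of $A^+\cup K^+$, with $k$ minimal. If $k\geq2$, then no factor lies in $C$, since it could be merged with a neighbour, and consecutive factors lie in different groups. So either $p\in A^+\cup K^+$, or this product is reduced and $p\notin A\cup K$. It follows that $P\cap V=V^+$. It also follows that every element of $P\setminus C$ is a reduced product of elements of $P$.

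(2) If $x$ or $g$ lies in $C$, take it for $c$. Otherwise, $x^{-1}$ followed by a reduced product for $g$ is a reduced product for $x^{-1}g$. We have just seen that $x^{-1}g$ also has a reduced product $u_1\cdots u_k$ with all $u_i\in P$. Then $u_1C=x^{-1}C$, and $c=xu_1$ is as required.

(3) Let $g$ be an upper bound of $x$ and $y$. We prove that $x\vee_Vy\leq g$, for both choices of $V$ at once, by induction on
\[
\delta_V(g)=\min\{\,|v^{-1}g| : v\in V\,\}.
\]
If $\delta_V(g)=0$, then $g\in V$ and (1) applies. Otherwise, translate $x,y,g$ by an element of $V$ so that $|g|=\delta_V(g)$. Removing the first factor of $g$ lowers its length, so this factor is not in $V$. Hence $g$ starts in $W$, and $\delta_W(g)<\delta_V(g)$. By (2), there are $c,c'\in C$ with $x\leq c\leq g$ and $y\leq c'\leq g$. Both $c\vee_Vc'$ and $c\vee_Wc'$ are the join of $c$ and $c'$ in $C$. Therefore
\[
x\vee_Vy\ \leq\ c\vee_Vc'\ =\ c\vee_Wc'\ \leq\ g,
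\]
where the last inequality is the induction hypothesis.
\end{proof}

\section{Semi-direct products}\label{semidirect}

We now identify $H$ with $H_1$ by means of $\phi_1$, so that $h=h_1$. This section proves the following.

\begin{thm}[Crisp and Paris \cite{CP1}]\label{main}
Let $M$ be a Garside monoid with group of fractions $H$, and let $h\neq1$ be a Garside element of $M$. Then the submonoid $\wtil M$ of $\wtil G=G\rtimes_\rho B_n$ generated by $M$ and $B_n^+$ is a Garside monoid, with Garside element $\Delta=(h\sigma_1\cdots\sigma_{n-1})^n$ and group of fractions $\wtil G$.
\end{thm}

The case $n=1$ is trivial, so let $n\geq2$, and put $t=\sigma_1h\sigma_1$. Conjugation by $h\sigma_1$ sends $x\in H$ to $\phi_2(x)$, and conjugation by $\sigma_1$ sends $\phi_2(x)$ to $hxh^{-1}$. Thus, for all $x\in H$,
\begin{equation}\label{action}
txt^{-1}=hxh^{-1},\qquad \sigma_ix\sigma_i^{-1}=x\quad\text{for } i\geq2.
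\end{equation}

Since $M$ has a norm, $h$ has infinite order. So $h_1,\dots,h_n$ form a basis of a free subgroup $F$ of $G$, which is invariant under $B_n$. Let $A=F\rtimes B_n$. The next result is well known (see \cite{CP2}, Proposition 2.1). We include the verification because conventions vary.

\begin{lemma}\label{typeB}
The group $A$ is the Artin group of type $B_n$. That is, it is presented by the generators $h,\sigma_1,\dots,\sigma_{n-1}$, the braid relations, and the relations $(h\sigma_1)^2=(\sigma_1h)^2$ and $h\sigma_i=\sigma_ih$ for $i\geq2$.
\end{lemma}

\begin{proof}
These elements generate $A$, since $h_{i+1}=\sigma_i^{-1}h_i\sigma_i$, and the relations hold by \eqref{action}. Conversely, in the abstract Artin group, define $h_i=w^{-1}hw$, where $w=\sigma_1\cdots\sigma_{i-1}$. We must recover the action of $\sigma_k$ on the $h_i$.

If $k>i$, then $\sigma_k$ commutes with $w$ and $h$. If $k<i-1$, then $w\sigma_k=\sigma_{k+1}w$. In both cases $\sigma_k$ commutes with $h_i$. By definition $\sigma_kh_{k+1}\sigma_k^{-1}=h_k$, so the remaining relation says that $\sigma_k$ commutes with $h_{k+1}h_k$. This holds for $k=1$, because $h_2h_1=\sigma_1^{-2}(\sigma_1h)^2$. It follows for all $k$, because $g\mapsto(\sigma_{k+1}\sigma_k)^{-1}g(\sigma_{k+1}\sigma_k)$ sends $(\sigma_k,h_k,h_{k+1})$ to $(\sigma_{k+1},h_{k+1},h_{k+2})$.
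\end{proof}

Let $A^+$ be the monoid generated by $h,\sigma_1,\dots,\sigma_{n-1}$. By \cite{BS}, \cite{Del}, it is a Garside monoid with group of fractions $A$, the element $\Delta$ is a central Garside element divisible by all the generators, and
\begin{equation}\label{lcm}
h\vee_A\sigma_1=h\sigma_1h\sigma_1=ht=th.
\end{equation}

Let $C$ be the centralizer of $h$ in $A$, and let $C^+=C\cap A^+$. Denote by $D$ and $D^+$ the subgroup and the submonoid generated by $t,\sigma_2,\dots,\sigma_{n-1}$. Both are contained in $C$. The following lemma is an instance of familiar arguments on positive conjugating elements (compare \cite{Par}, \cite{FG}).

\begin{lemma}\label{centralizer}
With respect to the order of $A$:
\begin{description}
\item{(1)} $C$ is closed under joins;
\item{(2)} if $c\in C$ and $\sigma_1\leq c$, then $t\leq c$;
\item{(3)} $C^+=\{h^kd : k\geq0,\ d\in D^+\}$ and $C=\langle h\rangle D$.
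\end{description}
\end{lemma}

\begin{proof}
(1) Let $c,c'\in C$ and $e=c\vee c'$. Then $he=hc\vee hc'=ch\vee c'h\geq e$, so $e^{-1}he\in A^+$. There is a homomorphism $A\to\Z^2$ sending $h$ to $(1,0)$ and each $\sigma_i$ to $(0,1)$. The only element of $A^+$ with image $(1,0)$ is $h$, so $e^{-1}he=h$.

(2) We have $h\leq hc$ and $\sigma_1\leq ch=hc$. Hence $ht\leq hc$ by \eqref{lcm}.

(3) By (2), a non-trivial element of $C^+$ is left divisible by one of $h,t,\sigma_2,\dots,\sigma_{n-1}$. By induction on length, these elements generate $C^+$. Finally, $C^+$ generates $C$, since $\Delta\in C^+$ and every $c\in C$ satisfies $\Delta^kc\in C^+$ for large $k$.
\end{proof}

By \eqref{action}, the group $D$ normalizes $H$ and $M$, and hence so does $C=\langle h\rangle D$. So $K=HD$ is a subgroup of $\wtil G$ containing $C$, and $K^+=MD^+$ is a submonoid of $K$.

\begin{lemma}\label{product}
The monoid $K^+$ is a cone in $K$, and $(x,d)\mapsto xd$ is an isomorphism of ordered sets $H\times D\to K$. Moreover, $K^+\cap C=C^+$, the group $K$ has joins, and $C$ is closed under joins in $K$.
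\end{lemma}

\begin{proof}
Let $N$ be the normal closure of $H_2,\dots,H_n$ in $G$. It is normalized by $B'=\langle\sigma_1^2,\sigma_2,\dots,\sigma_{n-1}\rangle$. Since $t=\sigma_1^2h_2$, we have $D\subset NB'$, and so $H\cap D\subset H\cap N=\{1\}$. Thus the map is bijective. As $D$ normalizes $M$, the element
\[
(xd)^{-1}(x'd')=d^{-1}(x^{-1}x')d\cdot d^{-1}d'
\]
lies in $K^+$ if and only if $x^{-1}x'\in M$ and $d^{-1}d'\in D^+$. This proves the first assertion.

By Lemma \ref{centralizer}(3), $C$ corresponds to $\langle h\rangle\times D$, and $K^+\cap C=C^+$. Now $C$ has joins by Lemma \ref{centralizer}(1), hence so does its factor $D$. Therefore $H\times D$ has joins, computed coordinatewise. The subset $\langle h\rangle\times D$ is closed under them, because $\langle h\rangle$ is a chain.
\end{proof}

\begin{prop}\label{splitting}
The natural homomorphism $\Gamma=A\ast_CK\to\wtil G$ is an isomorphism.
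\end{prop}

\begin{proof}
Since $\phi_{i+1}(x)=\sigma_i^{-1}h_i\,\phi_i(x)\,h_i^{-1}\sigma_i$, there are elements $a_1=1,a_2,\dots,a_n$ of $A$ such that $\phi_i(x)=a_ixa_i^{-1}$ for all $x\in H$. Define $q:G\to\Gamma$ on the free factors by $q(\phi_i(x))=a_ixa_i^{-1}$, the product now being taken in $\Gamma$. Then $q$ is the identity on $H$. It is also the identity on $F$, because $h_i=a_iha_i^{-1}$ is a relation of $A$.

Given $k$ and $i$, there are $f\in F$ and $j$ such that $\tau_k(\phi_i(x))=f\phi_j(x)f^{-1}$ for all $x\in H$. So the element $c=(fa_j)^{-1}\sigma_ka_i$ of $A$ centralizes $H$ in $\wtil G$, and in particular $c\in C$. The relations $cx=xc$, for $x\in H$, are thus relations of $K$, and they hold in $\Gamma$. Hence
\[
\sigma_k\,q(\phi_i(x))\,\sigma_k^{-1}=fa_j\,cxc^{-1}\,a_j^{-1}f^{-1}=f\,q(\phi_j(x))\,f^{-1}=q(\tau_k(\phi_i(x))).
\]
Consequently, $q$ extends to a homomorphism $\wtil G\to\Gamma$ which is the identity on $A$ and on $H$. These subgroups generate both groups, so $q$ is the required inverse.
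\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S$ consist of $\sigma_1,\dots,\sigma_{n-1}$ together with a finite set of non-trivial left divisors of $h$ which generates $M$. We apply Criterion \ref{criterion} to $\wtil G$, $S$ and $P=\wtil M$.

\smallskip\noindent{\it Proof of (C1).}
We use the norm of \cite{CP1}, defined here directly in the group. The homomorphism $\theta:G\to H$ given by $\theta(\phi_i(x))=h^{i-1}xh^{1-i}$ satisfies $\theta\circ\tau_k=\theta$. So it extends to $\wtil G$ with $\theta(B_n)=1$, and $\theta(\wtil M)\subset M$. Let $\ell:\wtil G\to\Z$ be the homomorphism which kills $G$ and sends each $\sigma_i$ to $1$. If $\nu$ is a norm on $M$, then $g\mapsto\nu(\theta(g))+\ell(g)$ is superadditive on $\wtil M$, zero at $1$, and positive on $S$. Hence it is a norm.

\smallskip\noindent{\it Proof of (C2).}
The element $\Delta$ is central in $A$. So it commutes with the $\sigma_i$, and it lies in $C$, which normalizes $M$. Hence it normalizes $\wtil M$. Also, $\sigma_i\leq\Delta$ for all $i$, and $a\leq h\leq\Delta$ for all $a\in S\cap M$.

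\smallskip\noindent{\it Proof of (C3).}
The cone $\wtil M$ is generated by $A^+$ and $K^+$. By Lemmas \ref{centralizer} and \ref{product} and Proposition \ref{splitting}, all the hypotheses of Proposition \ref{joins} are satisfied. So two elements have a join in $\wtil G$ if they both lie in $A$ or both lie in $K$. This covers all pairs in $S$ except the pairs $\{a,\sigma_1\}$ with $a\in S\cap M$.

Let $g$ be an upper bound of such a pair. We claim that $t\leq g$, and we use Proposition \ref{joins}(2).
\begin{itemize}
\item If $g$ starts in $K$, then $\sigma_1\leq c\leq g$ for some $c\in C$. So $t\leq c\leq g$ by Lemma \ref{centralizer}(2).
\item If $g$ starts in $A$, then $a\leq c\leq g$ for some $c=h^kd$ with $d\in D$. By Lemma \ref{product}, we have $1<a\leq h^k$ and $1\leq d$. So $k\geq1$ and $h\leq c\leq g$. By Proposition \ref{joins}(3) and \eqref{lcm}, it follows that $g\geq h\vee\sigma_1=th\geq t$.
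\end{itemize}
This proves the claim. Since $\sigma_1\leq t$, the pairs $\{a,\sigma_1\}$ and $\{a,t\}$ have the same upper bounds. The second pair lies in $K$, so it has a join, namely $at$. Thus $a\vee\sigma_1=at$, and the proof is complete.
\end{proof}

\end{document}
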